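\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\te}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
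\DeclareMathOperator{\sHom}{\mathcal{H}\textit{om}}
\DeclareMathOperator{\sEnd}{\mathcal{E}\textit{nd}}
\DeclareMathOperator{\sExt}{\mathcal{E}\textit{xt}}

\begin{document}

\title[Alexander-Hirschowitz for stable bundles]{An Alexander-Hirschowitz theorem for stable bundles on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander-Hirschowitz theorem in the plane computes the cohomology of the symmetric square of a general stable sheaf of rank one. In this paper, we solve the same problem in every rank. For each stable Chern character of rank at least two on $\PP^2$, we compute the cohomology of all twists of the symmetric and exterior squares of the general bundle. There is at most one nonzero cohomology group, except in explicit families where the bundle contains copies of a line bundle or of a twist of the tangent bundle.
\end{abstract}

\maketitle
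\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bv$ be the Chern character of a stable sheaf of rank $r$ on the complex projective plane, and let $E$ be a general stable sheaf of character $\bv$. For a sign $\ep=\pm1$, write
$$F^{\ep}E=\Sym^2E \quad\text{if } \ep=1, \qquad F^{\ep}E=\textstyle\bigwedge^2E\quad\text{if }\ep=-1.$$
We abbreviate $(F^\ep E)\te\OO(t)$ by $F^\ep E(t)$.

\begin{definition}
A sheaf on $\PP^2$ is \emph{special} if at least two of its cohomology groups are nonzero.
\end{definition}

G\"ottsche and Hirschowitz \cite{GH} show that $E$ is never special when $r\geq 2$. Coskun, Huizenga and Kopper \cite{CHK} compute the cohomology of $E\te E'$ for two independent general stable bundles, provided one of the characters is sufficiently divisible. Their theorem does not apply to $E\te E$, because the pair $(E,E)$ is not general. On curves, the tensor product of two general bundles is treated by Hirschowitz \cite{HirBN}. Choe and Hitching \cite{ChoeHitching} prove a variant for the tensor square, which they need in order to study Lagrangian subbundles.

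In this paper, we determine the cohomology of both summands of $E\te E(t)$ on $\PP^2$, with no assumption on the size or the divisibility of $\bv$. To our knowledge, this problem has been open in higher rank. Its solution tells us, for instance, exactly which families of quadrics exist in a general projective bundle over the plane.

\subsection*{Squares of rank one sheaves}
A general stable sheaf of rank one is a twist of the ideal $I_Z$ of $n$ general points, and $\Sym^2I_Z=I_Z^2$. Thus in rank one our problem is interpolation at double points. By the Alexander-Hirschowitz theorem \cite{AH,BO}, the sheaf $I_Z^2(d)$ with $d\geq0$ is special only for $(n,d)=(2,2)$ and $(5,4)$. The unexpected sections are the square of the line through two points and the square of the conic through five points.

\medskip

In higher rank there is a second source of unexpected sections, namely the symplectic form on the tangent bundle. For $t\in\Z$, let
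$$U=U_t=\begin{cases}\OO(-t/2)&\text{if $t$ is even,}\\ T_{\PP^2}(-(t+3)/2)&\text{if $t$ is odd,}\end{cases}$$
and let $u\in\{1,2\}$ be its rank. Set
$$c=c_1(\bv)+\frac{rt}{2},\qquad a=\chi(U,\bv),\qquad k=\frac ru-a,\qquad \eta=(-1)^t\ep .$$
A subsheaf $U^{\oplus a}\subset E$ contributes $a(a+\eta)/2$ sections to $F^\ep E(t)$. Our main result says that nothing else makes $F^\ep E(t)$ special.

When $r\geq2$, the sheaf $F^\ep E(t)$ is a slope-semistable bundle of slope $2c/r$, so it has no sections if $c<0$. Serre duality exchanges $(E,t)$ and $(E^*,-t-3)$. It is therefore enough to treat $c\geq0$, in which case $H^2(F^\ep E(t))=0$.

\begin{theorem}\label{thmIntro}
Let $E$ be a general stable bundle of rank $r\geq2$ on $\PP^2$, and suppose $c\geq0$. If
$$a>0,\qquad k\geq0\qquad\text{and}\qquad c<k+3\ep,$$
then
$$h^0(F^\ep E(t))=\frac{a(a+\eta)}2\qquad\text{and}\qquad h^1(F^\ep E(t))=\frac{(c+k)(k+3\ep-c)}2.$$
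In all other cases, $F^\ep E(t)$ has at most one nonzero cohomology group.
\end{theorem}

\begin{example}\label{exIntro}
The following characters have discriminant greater than $1$, so they are stable by \cite{DLP}.
\begin{enumerate}
\item If $(r,c_1,c_2)=(2,3,10)$, then $\Sym^2E$ has $h^0=1$ and $h^1=2$.
\item If $(r,c_1,c_2)=(8,2,11)$, then $\bigwedge^2E$ has $h^0=1$ and $h^1=4$.
\item If $(r,c_1,c_2)=(2n,0,3n-1)$ with $n\geq2$, then $\Sym^2E(1)$ has $h^0=1$ and $h^1=n-1$. Specializing $E$ to a subsheaf of $\OO^{\oplus 2n}$ recovers the defectivity of the $(3n-1)$st secant variety of $\PP^2\times\PP^{2n-1}$ in bidegree $(1,2)$, found by Toeplitz for $n=2$ and by Ottaviani in general \cite{Ottaviani}.
\end{enumerate}
\end{example}

There are infinitely many special cases, but their discriminants are bounded independently of the rank.

\begin{corollary}\label{corDiscriminant}
Let $E$ be a general stable bundle of rank at least $2$ with $\Delta(E)>31/8$. Then no twist of $\Sym^2E$ or $\bigwedge^2E$ is special. The constant $31/8$ is sharp.
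\end{corollary}

We prove the theorem more generally for prioritary sheaves. In that form it also computes part of the Hilbert series of generic bigraded forms, which Fr\"oberg and Lundqvist ask for in \cite[Question 6.2]{FL}.

\begin{corollary}\label{corBilinear}
Let $R$ be the quotient of $\C[x_0,x_1,x_2,y_1,\dots,y_p]$ by $b\geq p+2$ general forms of bidegree $(1,1)$. If $1\leq n\leq 2\lfloor p/(b-p)\rfloor+1$, then
$$\dim R_{n,2}=\max\left\{0,\ \binom{p+1}2\binom{n+2}2-bp\binom{n+1}2+\binom b2\binom n2\right\}.$$
For larger $n$, we have $R_{n,2}=0$.
\end{corollary}

The proof of Theorem \ref{thmIntro} is an induction on $t$ that treats both signs together and combines two arguments. The first applies when $F^{-\ep}E(t-3)$ has no sections. We regard a general section of $F^\ep E(t)$ as a self-dual two-term complex and filter it by the Harder-Narasimhan filtration of its cokernel. This filtration survives every deformation. If $F^\ep E(t)$ is special, this forces the section to be a nondegenerate form on a subsheaf of $E$, and Riemann-Roch then bounds $h^0$. Studying a general morphism through its kernel and cokernel is an idea of Hirschowitz \cite{HirBN} and Schofield \cite{Schofield}. Our treatment of the filtration is a self-dual version of that of Dr\'ezet and Le Potier \cite{DLP}.

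The second argument handles the remaining case, which is the symmetric square when the slope is large compared to the rank. Following Coskun and Huizenga \cite{CH}, we use the irreducibility of the stack of prioritary sheaves to replace $E$ by an elementary modification of a simpler sheaf. We place the modifications on a line or a cubic and apply Hirschowitz's m\'ethode d'Horace \cite{HirHorace}.

\subsection*{The organization of the paper}
In \S\ref{secPrelim}, we record numerical formulas and facts about prioritary sheaves, and we construct the unexpected sections. In \S\ref{secForms}, we analyze the filtration attached to a general form. In \S\ref{secHorace}, we carry out the specialization argument. In \S\ref{secProof}, we complete the induction and prove the corollaries.

\section{Preliminaries}\label{secPrelim}

In this section, we fix notation and state the prioritary version of the main theorem. We refer to \cite{HL} for background on semistable sheaves.

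\subsection*{Numerical invariants}
A class of positive rank has slope $\mu=c_1/r$ and discriminant $\Delta=\mu^2/2-\ch_2/r$. With $P(x)=(x+1)(x+2)/2$, Riemann-Roch reads $\chi=r(P(\mu)-\Delta)$.

Fix $t$. For $\bw\in K(\PP^2)$, write $\ch(\bw)e^{tH/2}=(r,c,s)$, where $H$ is the class of a line. If $r>0$, put $\nu=c/r=\mu+t/2$. Then
\begin{equation}\label{eqPairing}
\chi(\bw\te\bw'(t))=rr'+\tfrac32(rc'+r'c)+cc'+rs'+r's,
\end{equation}
and $\chi(\bw,\bw')$ is given by the same expression with $c$ replaced by $-c$.

The functor $F^\ep$ extends to $K(\PP^2)$ by $F^\ep\bw=(\bw^2+\ep\psi^2\bw)/2$, where $\psi^2$ is the Adams operation. We write $\chi^\ep(\bw)=\chi(F^\ep\bw(t))$. For a sheaf $G$, the notation $\chi^\ep(G)$ always refers to the class of $G$. We have
\begin{equation}\label{eqChi}
2\chi^\ep(\bw)=r^2+3rc+c^2+2rs+\ep(r+3c+4s).
\end{equation}
For $r>0$, this is equivalent to
\begin{equation}\label{eqChiSlope}
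2\chi^\ep(\bw)=r\big((r+\ep)P(2\nu)-2(r+2\ep)\Delta\big).
\end{equation}

Define $a$ and $k$ for any class as in the introduction. Explicitly, $a=r+\frac32c+s$ for even $t$ and $a=\frac54r+3c+2s$ for odd $t$. Eliminating $s$ from (\ref{eqChi}) and setting $\rho=r/u$ gives
\begin{equation}\label{eqChiK}
2\chi^\ep(\bw)=c(c-3\ep)+\rho(\rho+\eta)-\frac{2k}{u}(r+2\ep).
\end{equation}
Replacing $(\bw,t)$ by $(\bw(j),t-2j)$ changes neither $F^\ep\bw(t)$ nor the numbers $c,s,a,k$. We may thus \emph{normalize} so that $t\in\{0,1\}$. Then $U$ is $\OO$ or $\Omega_{\PP^2}(1)$, and
\begin{equation}\label{eqCK}
c+k=-u\,\chi(\bw(t-1)).
\end{equation}

\begin{lemma}\label{lemNumerics}
Let $\bw$ be a class with invariants $r,c,a,k$.
\begin{enumerate}
\item For every integer $j$,
$$\chi^\ep(\bw)-\chi^\ep(\bw-j[U])=ja-\frac{j(j-\eta)}2\leq\frac{a(a+\eta)}2.$$
\item We have $\frac12a(a+\eta)-\chi^\ep(\bw)=\frac12(c+k)(k+3\ep-c)$.
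\item If $k<0$ and $r\geq1-\ep$, then $\chi^\ep(\bw)\geq0$.
\item Adding the class of a point to $\bw$ adds $r+2\ep$ to $\chi^\ep(\bw)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $j[U]$ preserves $c$ and $k$ and lowers $\rho$ by $j$, so (\ref{eqChiK}) gives the equality in (1). The two sides of the inequality differ by $(a-j)(a-j+\eta)/2\geq0$. For (2), take $j=a$ and apply (\ref{eqChiK}) to $\bw-a[U]$, which has $\rho=k$.

For (3), note that $c(c-3\ep)\geq-9/4$ and $k\leq-1/u$. If $\ep=1$, the other two terms of (\ref{eqChiK}) are at least $-1/4$ and $1$. If $\ep=-1$, they are at least $2$ and $0$. In both cases, the integer $\chi^\ep(\bw)$ is greater than $-1$. Part (4) follows from (\ref{eqChi}).
\end{proof}

\subsection*{Prioritary sheaves}
A torsion-free sheaf $E$ on $\PP^2$ is \emph{prioritary} if $\Ext^2(E,E(-1))=0$, or equivalently if $\Hom(E,E(-2))=0$.

\begin{theorem}[Hirschowitz and Laszlo \cite{HirLas}]\label{thmHL}
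If the stack of prioritary sheaves of a character $\bv$ of rank at least $2$ is nonempty, then it is smooth and irreducible. Its general member is locally free, and its restriction to a general line is a sum of line bundles of degrees $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$.
\end{theorem}

From now on, $\bv$ is such a character and $E$ is a general prioritary sheaf of character $\bv$. Stable sheaves form an open substack, so $E$ is a general stable sheaf whenever $\bv$ is stable.

Let $E_0$ be a prioritary sheaf that is locally free at $p$, and let $\PP(E_0)$ be its space of one-dimensional quotients. A point $\lambda\in\PP(E_0)$ over $p$ defines an \emph{elementary modification} $E_1=\ker(\lambda\colon E_0\to\C_p)$. It is prioritary, since any map $E_1\to E_1(-2)$ extends to $E_0\to E_0(-2)$. Near $p$ we have
\begin{equation}\label{eqLocal}
E_1\cong I_p\oplus\OO^{r-1},\qquad \Sym^2E_1\cong I_p^2\oplus I_p^{\oplus (r-1)}\oplus\OO^{\binom r2}.
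\end{equation}
Hence $\Sym^2E_1\subset\Sym^2E_0$ has colength $r+2$ and consists of the quadrics in $\PP(E_0)$ that are singular at $\lambda$.

Symmetric squares of torsion-free sheaves behave well in families. Let $P_1\to P_0$ be a locally free resolution of a torsion-free sheaf $E'$. Then $\mathcal{T}or_1(E',E')$ is a torsion subsheaf of $P_1\te E'$, so it vanishes. Consequently $\bigwedge^2P_1\to P_1\te P_0\to\Sym^2P_0$ resolves $\Sym^2E'$. It follows that the symmetric square of a flat family of torsion-free sheaves is flat. We may therefore apply semicontinuity to it.

Let $D$ be the direct sum of line bundles of degrees $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$ with the same rank and first Chern class as $\bv$. Part (2) of the next lemma is the theorem of G\"ottsche and Hirschowitz for prioritary sheaves. We recall its proof by the method of \cite[\S4]{CH}.

\begin{lemma}\label{lemGH}
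Put $n=\chi(D)-\chi(\bv)$.
\begin{enumerate}
\item We have $n\geq0$, and a modification of $D$ at $n$ distinct points is prioritary of character $\bv$.
\item If $\lfloor\mu\rfloor+j\geq-2$, then $H^2(E(j))=0$ and $E(j)$ is not special.
\item If $H^0(E(j))\neq0$, then $\lceil\mu\rceil+j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to general lines gives (3) and, with Serre duality, the vanishing of $H^2$ in (2). For $j=-\lfloor\mu\rfloor-2$, these imply $\chi(E(j))\leq0=\chi(D(j))$. Since $D$ is prioritary, this proves (1). In the range of (2), $D(j)$ has no higher cohomology. Each general modification lowers $h^0$ by one until it reaches zero. We conclude by Theorem \ref{thmHL} and semicontinuity.
\end{proof}

We call $t$ \emph{admissible} if $2\lfloor\mu\rfloor+t\geq-2$. Restriction to general lines shows that $H^2(E\te E(t))=0$ if $t$ is admissible, and $H^0(E\te E(t))=0$ if it is not.

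\begin{lemma}\label{lemRegular}
If $t\in\{0,1\}$ is admissible and $\chi(E(t-1))>0$, then $H^1(E\te E(t))=0$.
\end{lemma}

\begin{proof}
We have $\lfloor\mu\rfloor\geq-1$. By Lemma \ref{lemGH}, $H^1(E(t-1))=0$ and $H^0(E(t-1))\neq0$. The latter forces $\lfloor\mu\rfloor\geq-t$, so $H^2(E(t-2))=0$. Thus $E(t)$ is $0$-regular. By \cite[Proposition 1.8.9]{Lazarsfeld}, so is $E\te E(2t)$, and the lemma follows.
\end{proof}

\subsection*{The unexpected sections}
Define
$$N^\ep(\bv,t)=\begin{cases}a(a+\eta)/2&\text{if $a$, $k$ and $c+k$ are all nonnegative,}\\0&\text{otherwise.}\end{cases}$$
Observe that $0\leq N^\ep(\bv,t)\leq\binom{r+1}2$.

\begin{lemma}\label{lemLower}
If $a$, $k$ and $c+k$ are nonnegative, then $E$ contains $U^{\oplus a}$. In particular, we always have $h^0(F^\ep E(t))\geq N^\ep(\bv,t)$.
\end{lemma}

\begin{proof}
Normalize $t$, and put $p=(c+k)/u$, which is an integer by (\ref{eqCK}). Set
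$$P_1=\OO(-2-t)^{\oplus p},\qquad P_0=\OO(-1)^{\oplus(p+uk)}\oplus U^{\oplus a}.$$
The bundle $\sHom(P_1,P_0)$ is globally generated and $r\geq2$. Hence a general map $P_1\to P_0$ is injective and its cokernel $E'$ is a vector bundle of rank $r$. It satisfies $\chi(U,E')=a$ and $\chi(E'(t-1))=-p$, so it has character $\bv$. Since $\Ext^1(P_1,P_0(-1))$ and $\Ext^2(P_0,P_0(-1))$ vanish, $E'$ is prioritary.

The component $P_1\to\OO(-1)^{\oplus(p+uk)}$ is injective, so $U^{\oplus a}\to E'$ is injective. Moreover, $\Ext^1(U,P_0)=\Ext^2(U,P_1)=0$ gives $\Ext^1(U,E')=0$. The injection therefore extends to nearby sheaves, and in particular to $E$.

If $t=0$, then $F^\ep(U^{\oplus a})=F^\ep(\C^a)\te\OO$. If $t=1$, then $\bigwedge^2U\te\OO(1)\cong\OO$, so $F^\ep(U^{\oplus a})(1)$ has $F^{-\ep}(\C^a)\te\OO$ as a summand. This gives the last assertion.
\end{proof}

We can now state the result that occupies the rest of the paper.

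\begin{theorem}\label{thmMain}
Let $E$ be a general prioritary sheaf of character $\bv$ and rank at least $2$. If $t$ is admissible, then
$$h^0(F^\ep E(t))=\max\{\chi(F^\ep E(t)),\,N^\ep(\bv,t)\}.$$
\end{theorem}

By Lemma \ref{lemLower} and the vanishing of $H^2$, only the upper bound needs proof, and only when $F^\ep E(t)$ is special.

\section{General forms and Harder-Narasimhan filtrations}\label{secForms}

In this section, we prove Theorem \ref{thmMain} when $F^{-\ep}E(t-3)$ has no sections. For a vector bundle $V$, write $V^\dagger=V^*(-t)$. A section of $F^\ep E(t)$ is a map $q\colon E^\dagger\to E$ with $q^\dagger=\ep q$.

\begin{proposition}\label{propStructure}
Let $t$ be admissible. Suppose that $F^\ep E(t)$ is special and $H^0(F^{-\ep}E(t-3))=0$. Then there is an exact sequence
$$0\to I\to E\to G\to0$$
with the following properties.
\begin{enumerate}
\item The sheaf $I$ is a vector bundle and $I^\dagger\cong I$.
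\item Either $G$ is torsion-free, or $G$ has rank zero and $s(G)<0$.
\item We have $h^1(F^\ep E(t))\leq-\chi^\ep(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be a general section of $F^\ep E(t)$. All two-term complexes written in square brackets sit in degrees $-1$ and $0$. The slope of a one-dimensional sheaf is $s/c$. The functor $\sExt^1(-,\OO(-t))$ is an exact duality on pure one-dimensional sheaves, and it changes the sign of the slope.

\medskip
\noindent\emph{Step 1: A self-dual chain of bundles.}
Let $\cT$ be the class of iterated extensions of zero-dimensional sheaves and semistable one-dimensional sheaves of nonnegative slope. It is closed under quotients. Let $G$ be the quotient of $\coker q$ by its largest subsheaf in $\cT$. No sheaf in $\cT$ has a nonzero map to $G$.

The torsion and Harder-Narasimhan filtrations of $G$ give a chain
$$\im q\subset I=I_0\subset I_1\subset\dots\subset I_m=E,\qquad E/I=G.$$
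The factors $G_j=I_j/I_{j-1}$ are first semistable one-dimensional sheaves with negative, strictly decreasing slopes, and then slope-semistable torsion-free sheaves with strictly decreasing slopes. Each $I_j$ is locally free, because $E/I_j$ has no zero-dimensional subsheaf. A torsion-free quotient of $E$ has slope at least $\lfloor\mu\rfloor$ by Theorem \ref{thmHL}. Since $t$ is admissible,
\begin{equation}\label{eqSlopes}
\nu(G_j)\geq-1\quad\text{whenever $G_j$ is torsion-free.}
\end{equation}

Let $\iota\colon I\to E$ be the inclusion and write $q=\iota q'$. Then $q=\ep q'^\dagger\iota^\dagger$. The composition of $q'^\dagger\colon I^\dagger\to E$ with $E\to G$ thus factors through
$$\coker\iota^\dagger=\sExt^1(G,\OO(-t)).$$
This sheaf lies in $\cT$, since each $\sExt^1(G_j,\OO(-t))$ is zero-dimensional or semistable of positive slope. The composition is therefore zero, and
$$q=\iota\,q_I\,\iota^\dagger\quad\text{for a map } q_I\colon I^\dagger\to I\text{ with }q_I^\dagger=\ep q_I.$$
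The cokernel $T$ of $q_I$ is a quotient of $I/\im q$, so it lies in $\cT$. Hence $q_I$ is injective, $T$ is pure, and $T\cong\sExt^1(T,\OO(-t))$. The Harder-Narasimhan slopes of $T$ are nonnegative and symmetric about zero. Thus $T$ is zero or semistable of slope zero.

For $0\leq j\leq m$, put $V_j=I_j$ and $V_{-j-1}=I_j^\dagger$. We have factored $q$ as a self-dual chain
$$E^\dagger=V_{-m-1}\xrightarrow{f}V_{-m}\xrightarrow{f}\cdots\xrightarrow{f}V_m=E.$$
For $|j|\leq m$, define
$$Q_j=[V_{j-1}\to V_j],\qquad Q_{\geq j}=[V_{j-1}\to E],\qquad Q=Q_{\geq-m}=[E^\dagger\xrightarrow{q}E].$$
In the derived category, $Q_0\cong T$, $Q_j\cong G_j$ for $j>0$, and $Q_{j}(t)\cong Q_{-j}^*[1]$. In particular,
\begin{equation}\label{eqExt}
\HH^l(Q_i\te Q_j(t))=\Ext^{l+1}(Q_{-i},Q_j).
\end{equation}

\medskip
\noindent\emph{Step 2: Two vanishing statements.}
We claim that
\begin{align}
\HH^l(Q_i\te Q_j(t))&=0\quad\text{if $i+j>0$ and $l\neq0,1$,}\label{eqPlus}\\
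\HH^1(Q_i\te Q_j(t))&=0\quad\text{if $i+j\leq0$.}\label{eqMinus}
\end{align}
We first check that $\Ext^{\leq0}(Q_\alpha,Q_\beta)=0$ for $\alpha<\beta$, and that $\Hom(Q_\alpha,Q_\beta(-3))=0$ for $\alpha\leq\beta$. Duality replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$, so we may assume $\beta\geq0$. Then $Q_\beta$ is a sheaf, the negative Ext groups vanish, and every map from $Q_\alpha$ factors through $\mathcal H^0(Q_\alpha)$. For $\alpha<0$, this last sheaf is zero-dimensional or semistable one-dimensional of positive slope. For $\alpha\geq0$, it is $T$ or $G_\alpha$. In each case, the maps vanish by purity or by comparison of slopes.

Together with (\ref{eqExt}) and Serre duality, this proves (\ref{eqMinus}) and the case $l<0$ of (\ref{eqPlus}). The complex $Q_i\te Q_j(t)$ lies in nonpositive degrees. Hence $\HH^l=0$ for $l>2$, and $\HH^2$ is the $H^2$ of its top cohomology sheaf. This sheaf is torsion unless $i,j>0$ and $G_i,G_j$ are torsion-free. In that case, $H^2$ is dual to $\Hom(G_i,G_j^*(-t-3))$, which vanishes by (\ref{eqSlopes}).

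\medskip
\noindent\emph{Step 3: A filtration of the tensor square.}
To realize the $Q_j$ as the factors of a filtered complex, set
$$\widetilde Q=\Big[\bigoplus_{j=-m}^mV_{j-1}\longrightarrow\bigoplus_{j=-m}^mV_j\Big],\qquad v\longmapsto f(v)-v,$$
where the term $-v$ is omitted for $v\in V_{-m-1}$. The index $j$ defines an increasing filtration with factors $Q_j$. The quotient by the summands of index less than $j$ receives a quasi-isomorphism from $Q_{\geq j}$. It is given by $v\mapsto(v,f(v),f^2(v),\dots)$ in degree $-1$ and by the inclusion of $V_m$ in degree $0$. These maps are compatible as $j$ varies.

The complex $\cL=\widetilde Q\te\widetilde Q(t)$ is filtered by $\Pi=\{-m,\dots,m\}^2$ with the product order. For a difference $\Sigma$ of two downward closed subsets of $\Pi$, let $\cL_\Sigma$ be the subquotient with factors $Q_i\te Q_j(t)$ for $(i,j)\in\Sigma$. If $\Sigma$ is symmetric, exchanging the two tensor factors with the Koszul sign is an involution of $\cL_\Sigma$. Let $\cK_\Sigma$ be its $\ep$-eigencomplex, which is a direct summand. Let $\Pi_+$ be the set where $i+j>0$ and $\Pi_-$ its complement. Writing $\cK=\cK_\Pi$ and $\cK_\pm=\cK_{\Pi_\pm}$, we have an exact sequence
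$$0\to\cK_-\to\cK\to\cK_+\to0.$$
By (\ref{eqMinus}), $\HH^1(\cK_-)=0$. Therefore
\begin{equation}\label{eqOnto}
\HH^0(\cK)\twoheadrightarrow\HH^0(\cK_+)\qquad\text{and}\qquad\HH^1(\cK)\hookrightarrow\HH^1(\cK_+).
\end{equation}

\medskip
\noindent\emph{Step 4: Deformations of the form.}
The complex $\cK$ is quasi-isomorphic to the $\ep$-eigencomplex of $Q\te Q(t)$, which is
$$F^{-\ep}(E^*)(-t)\longrightarrow\sEnd E\longrightarrow F^\ep E(t)$$
in degrees $-2,-1,0$. Its last two terms form $\cC[1]$, where $\cC$ is the complex in degrees $0,1$ with differential $\varphi\mapsto\varphi q+q\varphi^\dagger$. The group $\HH^1(\cC)$ classifies first-order deformations of the pair $(E,q)$. Our hypothesis and Serre duality give $H^2(F^{-\ep}(E^*)(-t))=0$. Hence
\begin{equation}\label{eqCompare}
\HH^1(\cC)\twoheadrightarrow\HH^0(\cK)\qquad\text{and}\qquad\HH^2(\cC)\hookrightarrow\HH^1(\cK).
\end{equation}

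The isomorphism $Q(t)\cong Q^*[1]$, applied to the first factor, identifies $Q\te Q(t)$ with $\sHom(Q,Q)[1]$. The resulting map $\cC\to\sHom(Q,Q)$ lets $\varphi\in\sEnd E$ act by $\varphi$ on $E$ and by $-\varphi^\dagger$ on $E^\dagger$, and it is the inclusion $F^\ep E(t)\subset\sHom(E^\dagger,E)$ in degree $1$. Up to a nonzero constant, it thus sends a deformation of $(E,q)$ to the Kodaira-Spencer class $\kappa\in\Ext^1(Q,Q)$ of the induced deformation of $Q$.

We now use that $(E,q)$ is general. By Theorem \ref{thmHL}, there is a smooth irreducible variety $B$ with a smooth map to the stack of prioritary bundles of character $\bv$. Shrink $B$ so that the numbers $h^l(F^\ep E_b(t))$ are constant. The pairs $(E_b,q)$ are then parameterized by a vector bundle $W$ over $B$, whose formation commutes with base change. Every first-order deformation of a pair is induced by a tangent vector to $W$. There are two consequences.

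First, every deformation of $E$ lifts to a deformation of $(E,q)$. In the exact sequence
$$\HH^1(\cC)\to H^1(\sEnd E)\to H^1(F^\ep E(t))\to\HH^2(\cC),$$
the last map is therefore injective. By (\ref{eqOnto}) and (\ref{eqCompare}),
\begin{equation}\label{eqH1}
h^1(F^\ep E(t))\leq\dim\HH^1(\cK_+).
\end{equation}

Second, over a dense open subset of $W$ the sheaves $I_j$ form flat families with flat quotients, and these contain the image of the universal form. This follows from generic flatness and the existence of relative Harder-Narasimhan filtrations \cite[\S2.3]{HL}. So for $1\leq j\leq m$, the inclusion
$$\gamma_j\colon Q'_j=[E^\dagger\to I_{j-1}]\longrightarrow Q$$
extends along every first-order deformation of $(E,q)$. Kodaira-Spencer classes are natural, so $\kappa\circ\gamma_j=\gamma_j[1]\circ\kappa'$ for some $\kappa'\in\Ext^1(Q_j',Q_j')$. The composition $Q_j'\to Q\to Q_{\geq j}\cong E/I_{j-1}$ is zero. Moreover, the projection $Q\to Q_{\geq1-j}$ is dual to $\gamma_j$. We conclude that $\kappa$ has image zero in
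$$\Ext^1(Q_j',Q_{\geq j})=\HH^0(Q_{\geq1-j}\te Q_{\geq j}(t))=\HH^0(\cL_{R_j}),$$
where $R_j\subset\Pi$ is the set of pairs greater than or equal to $(1-j,j)$.

The involution exchanges $R_j$ and $R_{1-j}$, and $\kappa$ is an eigenvector. Hence $\kappa$ has image zero in $\HH^0(\cL_{R_j})$ for all $1-m\leq j\leq m$. These sets cover $\Pi_+$. For upward closed $A,A'\subset\Pi_+$, there is an exact sequence
$$0\to\cL_{A\cup A'}\to\cL_A\oplus\cL_{A'}\to\cL_{A\cap A'}\to0,$$
and $\HH^{-1}(\cL_{A\cap A'})=0$ by (\ref{eqPlus}). By induction, $\HH^0(\cL_{\Pi_+})$ injects into $\bigoplus_j\HH^0(\cL_{R_j})$. Thus $\HH^1(\cC)\to\HH^0(\cK_+)$ is zero. It is also surjective by (\ref{eqOnto}) and (\ref{eqCompare}), so
$$\HH^0(\cK_+)=0.$$

\medskip
\noindent\emph{Step 5: Conclusion of the proof.}
By (\ref{eqPlus}) and Step 4, the only possible hypercohomology of $\cK_+$ is $\HH^1$. Adding the Euler characteristics of its factors, we obtain from (\ref{eqH1})
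\begin{equation}\label{eqBound}
h^1(F^\ep E(t))\leq-\chi^\ep(G)-\chi(T\te G(t))+\sum_{1\leq i<j\leq m}\chi(G_i,G_j).
\end{equation}
Tensor products in this step are taken in $K(\PP^2)$. Since the left side is positive, $m\geq1$.

If $\Sigma$ is symmetric and downward closed in $\Pi_+$, then $\HH^0(\cK_\Sigma)$ injects into $\HH^0(\cK_+)$ by (\ref{eqPlus}). Hence $\chi(\cK_\Sigma)\leq0$. We apply this to three sets.

For $\Sigma=\{(0,1),(1,0)\}$, formula (\ref{eqPairing}) gives
$$c(T)\big(c(G_1)+\tfrac32r(G_1)\big)\leq0.$$
The second factor is positive, by (\ref{eqSlopes}) if $G_1$ is torsion-free and trivially otherwise. So $T=0$, which proves (1). If $m=1$, then (2) holds and (\ref{eqBound}) is (3). Assume $m\geq2$.

For $\Sigma=\{(-1,2),(2,-1)\}$, we get $\chi(G_1,G_2)\geq0$. If $G_1$ were torsion, we would have
$$\chi(G_1,G_2)=-c(G_1)\big(c(G_2)+\tfrac32r(G_2)\big)+r(G_2)s(G_1)<0.$$
Hence $G$ is torsion-free, which proves (2). Let $r_j,\nu_j,\Delta_j$ be the invariants of $G_j$. Bogomolov's inequality $\Delta_j\geq0$ and $\chi(G_1,G_2)\geq0$ give
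\begin{equation}\label{eqDelta}
0\leq\Delta_1\leq P(\nu_2-\nu_1).
\end{equation}

Finally, let $\Sigma$ consist of the pairs in $\Pi_+$ that are at most $(1,2)$ or $(2,1)$. Since $T=0$, we get
$$\chi^\ep(G_1)\leq\chi(G_1,G_2)-\chi(G_1\te G_2(t))=-r_1r_2\,\nu_1(2\nu_2+3).$$
Suppose $\nu_1\geq2$. Then $\chi^\ep(G_1)<0$. On the other hand, $-1-\nu_1\leq\nu_2-\nu_1<0$, so (\ref{eqDelta}) and the convexity of $P$ give
$$0\leq\Delta_1\leq\max\{1,\nu_1(\nu_1-1)/2\}\leq P(2\nu_1)/4.$$
By (\ref{eqChiSlope}), this implies $\chi^\ep(G_1)\geq0$, a contradiction.

Thus all $\nu_j$ lie in $[-1,2)$. For $i<j$, semistability and Serre duality now give $\Hom(G_i,G_j)=\Ext^2(G_i,G_j)=0$. Therefore $\chi(G_i,G_j)\leq0$, and (3) follows from (\ref{eqBound}).
\end{proof}

\begin{corollary}\label{corStructure}
If $t$ is admissible and $H^0(F^{-\ep}E(t-3))=0$, then Theorem \ref{thmMain} holds for $F^\ep E(t)$.
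\end{corollary}

\begin{proof}
Normalize $t$ and assume $F^\ep E(t)$ is special. By Lemma \ref{lemRegular}, we have $\chi(E(t-1))\leq0$. Hence $c+k\geq0$ by (\ref{eqCK}), and $H^0(E(t-1))=0$ by Lemma \ref{lemGH}.

Take $I$ and $G$ from Proposition \ref{propStructure}. Since $I^\dagger\cong I$, we have $c(I)=0$. So $[I]=j[U]-n[\C_p]$ for integers $j\geq0$ and $n$. The group $H^2(I(t-1))$ is dual to $H^0(I(-2))$, so both it and $H^0(I(t-1))$ vanish. As $\chi(U(t-1))=0$, we find $n=-\chi(I(t-1))\geq0$.

We know that $\chi^\ep(G)<0$, and we claim that $r(G)\geq1-\ep$. Only $\ep=-1$ needs an argument. If $r(G)=0$, then $s(G)\leq-1/2$, and (\ref{eqChi}) gives
$$2\chi^{-}(G)=c(G)^2-3c(G)-4s(G)\geq0.$$
If $r(G)=1$, then $G$ is torsion-free and $\chi^-(G)=\Delta(G)\geq0$ by (\ref{eqChiSlope}). This proves the claim.

Let $\bw=\bv-j[U]$, so that $[G]=\bw+n[\C_p]$. By Lemma \ref{lemNumerics}(4),
$$\chi^\ep(\bw)\leq\chi^\ep(G)\leq-h^1(F^\ep E(t))<0.$$
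The classes $\bv$ and $\bw$ have the same invariant $k$, so $k\geq0$ by Lemma \ref{lemNumerics}(3). By Lemma \ref{lemNumerics}(1),
$$0<h^0(F^\ep E(t))\leq\chi^\ep(\bv)-\chi^\ep(\bw)=ja-\frac{j(j-\eta)}2\leq\frac{a(a+\eta)}2.$$
Since $j(j-\eta)\geq0$, this forces $a>0$. The right side is therefore $N^\ep(\bv,t)$.
\end{proof}

\section{Elementary modifications along a line or a cubic}\label{secHorace}

In this section, we treat symmetric squares of large slope. Throughout, $\ep=1$ and $t\in\{0,1\}$. Put $x=2\mu+t$, and let $\Gamma$ be a smooth plane curve of degree $e$, where
$$e=1,\quad m=c_1+r=\frac{r(x+1)}2\quad\text{if }t=1,\qquad e=3,\quad m=3c_1=\frac{3rx}2\quad\text{if }t=0.$$
Let $E_0$ be a general prioritary sheaf with the same rank and first Chern class as $\bv$. Write $h_j=h^0(\Sym^2E_0(j))$ and $\chi_j=\chi(\Sym^2E_0(j))$. Restriction to a line gives
\begin{equation}\label{eqDifference}
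\chi_j-\chi_{j-1}=\binom{r+1}2(2\mu+j+1).
\end{equation}

\begin{lemma}\label{lemHorace}
Suppose $\mu\geq1-t$. Let $E_1$ be the modification of $E_0$ at $m$ general points of $\PP(E_0|_\Gamma)$. Then
$$\chi(\Sym^2E_1(t))=\chi_{t-e}-m,\qquad h^0(\Sym^2E_1(t))=\max\{h_{t-e}-m,\ h_{t-2e}\}.$$
\end{lemma}

\begin{proof}
By (\ref{eqDifference}), $\chi_t-\chi_{t-e}=(r+1)m$. Each modification has colength $r+2$ in the symmetric square, which gives the first formula.

Let $E'$ be the image of $E_1$ in $E_0|_\Gamma$. We claim that $H^0(\Gamma,\Sym^2E'(t))=0$. This condition is open in the irreducible family of choices of $E_0$ and the points. By Lemma \ref{lemGH}(1), we may check it when $E_0$ is a modification of $D$ away from $\Gamma$. Then $E_0|_\Gamma=\bigoplus\OO_\Gamma(d_i)$ with $d_i\geq1-t$. If $t=1$, modify the $i$th summand at $d_i+1$ points. This gives $E'=\OO_\Gamma(-1)^{\oplus r}$. If $t=0$, modify it at $3d_i$ general points. This makes $E'$ a sum of general line bundles of degree zero on the elliptic curve $\Gamma$. The claim holds in both cases.

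It follows that every section of $\Sym^2E_1(t)$ is the product of the equation of $\Gamma$ and a section $\sigma$ of $\Sym^2E_0(t-e)$. By (\ref{eqLocal}), such a product lies in $\Sym^2E_1(t)$ if and only if $\sigma$ vanishes at the $m$ chosen points of $\PP(E_0|_\Gamma)$. This variety is irreducible, so its general points impose independent conditions until every remaining section vanishes on all of it. The sections that do so form a space of dimension $h_{t-2e}$.
\end{proof}

Two values of $(r,c_1)$ are too small for the induction below. We handle them with the classical theorem \cite{AH,BO}, from which we need two statements. First, no plane octic is singular at $15$ general points. Second, the quartic forms on $\PP^3$ singular at $l$ general points form a space of dimension $\max\{0,35-4l\}$, except that the dimension is $1$ for $l=9$.

\begin{lemma}\label{lemSmall}
Theorem \ref{thmMain} holds for $\ep=1$, $t=0$, $r=2$ and $c_1\in\{3,4\}$.
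\end{lemma}

\begin{proof}
Let $n=\chi(D)-\chi(\bv)$. By Lemma \ref{lemGH}(1) and semicontinuity, $h^0(\Sym^2E)$ is at most the dimension of the space of sections of $\OO_{\PP(D)}(2)$ singular at $n$ general points.

If $c_1=3$, then $\PP(D)$ is the blowup of $\PP^3$ at a point. The sections of $\OO_{\PP(D)}(2)$ are the quartics singular at that point, and $\chi(\Sym^2E)=31-4n$. The dimension in question is $\max\{0,31-4n\}$ unless $n=8$, when it is $1$. For $n=8$, we have $a=k=1$, so $N^+(\bv,0)=1$.

If $c_1=4$, we consider forms of bidegree $(4,2)$ on $\PP^2\times\PP^1$, and $\chi(\Sym^2E)=45-4n$. It suffices to show that the dimension is at most $1$ for $n=11$. Choose the points generally on a general surface $S$ of bidegree $(2,1)$. This surface is the blowup of $\PP^2$ at four general points, and our forms restrict to plane octics singular at $4+11$ general points. Hence they vanish on $S$. The residual form has bidegree $(2,1)$ and vanishes at $11$ general points of $S$. The forms of this bidegree span a space of dimension $12$, so it is a multiple of the equation of $S$.
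\end{proof}

\begin{proposition}\label{propHorace}
Suppose $rx>r^2+r-2$. Assume Theorem \ref{thmMain} for all twists less than $t$ and all characters with the rank and first Chern class of $\bv$. Then it holds for $\Sym^2E(t)$.
\end{proposition}

\begin{proof}
We have $x>r\geq2$, so $\mu\geq1-t$, the twist $t-e$ is admissible, and $m\geq\binom{r+1}2$. Let $n=\chi(D)-\chi(\bv)$, and choose $E_0$ with $\chi(E_0)=\chi(\bv)+\min\{m,n\}$. Let $E_1$ be as in Lemma \ref{lemHorace}, and put $\chi'=\chi_{t-e}-m$. We claim that
\begin{equation}\label{eqClaim}
h^0(\Sym^2E_1(t))\leq\max\{0,\chi'\}.
\end{equation}

By assumption, $h_{t-e}\leq\max\{\chi_{t-e},\binom{r+1}2\}$. Thus $h_{t-e}-m\leq\max\{0,\chi'\}$, and it remains to bound $h_{t-2e}$. By (\ref{eqDifference}),
$$\delta:=\chi'-\chi_{t-2e}=\begin{cases}r(rx-1)/2&\text{if }t=1,\\3r(rx-3r-3)/2&\text{if }t=0.\end{cases}$$
If $t=0$, then $rx=2c_1$ is even, so $rx\geq r^2+r$. Hence $\delta\geq0$ outside the two cases of Lemma \ref{lemSmall}, which we may exclude. This proves (\ref{eqClaim}) unless $h_{t-2e}>\max\{0,\chi_{t-2e}\}$.

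In that event, $t-2e$ is admissible and $h_{t-2e}=N^+(E_0,t-2e)>0$. Let $c_0,k_0$ be the invariants of $E_0$ for this twist, so that $0\leq k_0\leq r-1$. By Lemma \ref{lemNumerics}(2),
$$h_{t-2e}-\chi_{t-2e}=\frac{(c_0+k_0)(k_0+3-c_0)}2\leq\frac{(2k_0+3)^2}8<\binom{r+1}2+1.$$
It is therefore enough to see that $\delta\geq\binom{r+1}2$. For $t=1$, this follows from $rx\geq r+2$. For $t=0$, Lemma \ref{lemLower} gives $H^0(E_0(-3))\neq0$, so $\mu>2$ by Lemma \ref{lemGH}(3). Then $rx\geq4r+2$ and $\delta\geq3r(r-1)/2\geq\binom{r+1}2$. This proves (\ref{eqClaim}).

If $n\geq m$, then $E_1$ is prioritary of character $\bv$, and we conclude by semicontinuity. If $n<m$, then $E_0=D$, because $D$ is rigid. In this case $\chi'\geq\chi_{t-2e}\geq0$ and $H^2(\Sym^2E_1(t))=0$, so (\ref{eqClaim}) gives $H^1(\Sym^2E_1(t))=0$. Let $E_2$ be the modification of $D$ at only $n$ of the $m$ points. Its symmetric square contains $\Sym^2E_1$ with finite colength, so $H^1(\Sym^2E_2(t))=0$. Since $E_2$ is prioritary of character $\bv$, we obtain $H^1(\Sym^2E(t))=0$.
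\end{proof}

\section{Proof of the main theorem}\label{secProof}

We now check that Corollary \ref{corStructure} and Proposition \ref{propHorace} together cover every case.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Fix the rank and the first Chern class. Admissible twists are bounded below, so we may induct on $t$, for both signs and all values of $\chi(\bv)$ at once. Normalize $t$ and assume that $F^\ep E(t)$ is special. By Corollary \ref{corStructure}, we may also assume that $H^0(F^{-\ep}E(t-3))\neq0$. Then $t-3$ is admissible, which means $\mu\geq1-t$.

By Lemmas \ref{lemRegular} and \ref{lemGH}, we have $\chi(E(t-1))\leq0$ and $H^0(E(t-1))=0$. In particular, $\Delta\geq P(\mu+t-1)>0$. For $j\leq t-2$, the bundle $U_j(t-1)$ is globally generated, so $E$ does not contain $U_j$. By Lemma \ref{lemLower}, $N^\pm(\bv,j)=0$ for these $j$.

On a general line, $F^\ep E(t-1)$ and $F^\ep E(t)$ have no $H^1$. Since $H^1(F^\ep E(t))\neq0$, the restriction sequences give $H^1(F^\ep E(t-2))\neq0$. The inductive hypothesis now yields
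$$\chi(F^{-\ep}E(t-3))>0\qquad\text{and}\qquad\chi(F^\ep E(t-2))<0.$$
Put $x=2\mu+t\geq1$. By (\ref{eqChiSlope}), these inequalities read
\begin{equation}\label{eqTwo}
(r-\ep)P(x-3)>2(r-2\ep)\Delta,\qquad(r+\ep)P(x-2)<2(r+2\ep)\Delta.
\end{equation}
The first shows that $P(x-3)=(x-1)(x-2)/2$ is positive, so $x>2$.

If $\ep=-1$, then (\ref{eqTwo}) gives $P(x-2)<2\Delta<P(x-3)$, which is impossible for $x>2$. If $\ep=1$, eliminating $\Delta$ gives
$$(r-2)(r+1)P(x-2)<(r+2)(r-1)P(x-3).$$
After division by $(x-1)/2$, this simplifies to $rx>r^2+r-2$. Proposition \ref{propHorace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIntro}]
Since $c\geq0$, the twist $t$ is admissible. If $a\leq0$ or $k<0$, then $N^\ep(\bv,t)=0$, and $F^\ep E(t)$ is not special by Theorem \ref{thmMain}. Otherwise, $c+k\geq0$ and $N^\ep(\bv,t)=a(a+\eta)/2$. By Lemma \ref{lemNumerics}(2),
$$N^\ep(\bv,t)-\chi(F^\ep E(t))=\frac{(c+k)(k+3\ep-c)}2.$$
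This number is nonnegative if $c<k+3\ep$ and nonpositive otherwise. The result follows from Theorem \ref{thmMain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDiscriminant}]
Suppose $F^\ep E(t)$ is special. Duality preserves $\Delta$, so we may assume $c\geq0$. Since $c-k$ is an integer, Theorem \ref{thmIntro} gives $a\geq1$ and $c\leq k+2\leq r/u+1$. If $t$ is even, then
$$\Delta=P\Big(\frac cr\Big)-\frac ar\leq P\Big(1+\frac1r\Big)-\frac1r=3+\frac3{2r}+\frac1{2r^2}\leq\frac{31}8.$$
If $t$ is odd, then $c\leq r$, and $a>0$ gives $\Delta<P(c/r)\leq3$. The bundle in Example \ref{exIntro}(1) has $\Delta=31/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBilinear}]
The $b$ forms determine a general matrix of linear forms on $\PP^2$, and hence an exact sequence
$$0\to\OO(-2)^{\oplus p}\to\OO(-1)^{\oplus b}\to E\to0.$$
As in Lemma \ref{lemLower}, $E$ is a prioritary bundle. Its slope is $p/(b-p)-1$. Since $(\OO(-2),\OO(-1),\OO)$ is a strong exceptional collection, these bundles form a complete family \cite[\S3]{CH}. Thus $E$ is a general prioritary sheaf.

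Put $t=1-n$. The bundle $\bigwedge^2E(t)$ is resolved by
$$\Sym^2\C^p\te\OO(-n-3)\to\C^p\te\C^b\te\OO(-n-2)\to\textstyle\bigwedge^2\C^b\te\OO(-n-1).$$
Hence $H^0(\bigwedge^2E(t))$ is the kernel of the map on $H^2$ induced by the first arrow. By Serre duality, this kernel is dual to $R_{n,2}$. The resolution also shows that $\chi(\bigwedge^2E(t))$ is the alternating sum in the statement.

The twist $t$ is admissible exactly when $n\leq2\lfloor p/(b-p)\rfloor+1$, and otherwise $\bigwedge^2E(t)$ has no sections. Finally, $H^0(E)=0$, while $U_t$ is globally generated for $t\leq0$. So $N^-(\bv,t)=0$ by Lemma \ref{lemLower}, and Theorem \ref{thmMain} gives the formula.
\end{proof}

\end{document}
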